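# Singularities of the compatibly split subvarieties of the Hilbert scheme of points in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give $\mathrm{Hilb}^n(\mathbb A^2_k)$ the Frobenius splitting of Kumar and Thomsen. We ask which of its compatibly split subvarieties are Cohen–Macaulay. For every $n$, in characteristic $p>n$, we compute the depth of each of them at each point in terms of an explicit simplicial complex, and we show that their normalizations are $F$-rational.

We then prove that all compatibly split subvarieties of the patch $U_{\langle x,y^n\rangle}$ are Cohen–Macaulay, as Rajchgot had shown for some of them. For $p\ge5$, the same statement holds on the whole Hilbert scheme if and only if $n\le4$.

## Introduction

Fix an algebraically closed field $k$ of odd characteristic $p$, and write $\mathrm{Hilb}^n=\mathrm{Hilb}^n(\mathbb A^2_k)$. Kumar and Thomsen [KT] constructed a Frobenius splitting of $\mathrm{Hilb}^n$. Its divisor is $(p-1)D$, where $D$ is the locus of subschemes meeting $\{xy=0\}$.

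Rajchgot [R], assuming $p>n!$, found the compatibly split subvarieties for $n\le4$ and, for all $n$, those meeting the affine patch $U_{\langle x,y^n\rangle}$. She degenerated the latter to Stanley–Reisner schemes. She deduced that they are Cohen–Macaulay on the patch when a general member has no point off the axes, or at most one point on the punctured $y$-axis. Our problem is to understand the singularities of all compatibly split subvarieties, on the whole Hilbert scheme.

The case $n=5$ suggests what can go wrong. Take the subscheme cut out by two general quadratic forms, and add a general point. The resulting ideal contains just one quadratic form up to scalars, and the new point lies on one of its two lines. As the point approaches the origin, the two choices of line give two branches, which meet in too small a set.

To state the general result, fix $m>n$ and put $N=2m+1$. Color $1,\dots,m$ by $y$, color $m+1,\dots,2m$ by $x$, and color $N$ by $*$. For $u\in S_N$, let $\hat u(j)=u(j)-1 \pmod N$. The **type** of $u$ is the multiset of cyclic color words of the cycles of $\hat u$. The word containing $*$ is the **string**, and the others are **loops**. A type is **primitive** if no loop is a proper power. Let $c(\gamma)$ be the least length of a permutation of type $\gamma$.

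For $v\in S_N$, put $c_i=\#\{j>i: v(j)<v(i)\}$. Concatenating the sequences $(i+c_i-1,\dots,i+1,i)$ for $i=1,2,\dots$ gives a reduced word $Q(v)$ for $v$. Define the simplicial complex
$$\Delta(v,\gamma)=\{\text{sets of positions in }Q(v)\text{ whose complement contains a subword with product of type }\gamma\}.$$

In Subsection 2.1 we use the module $I/xyI$ to attach a primitive type to each $I\in\mathrm{Hilb}^n$. Let $Y_\gamma$ be the closure of the set of ideals of type $\gamma$. As a preliminary step we show that, for $p>n$, the compatibly split subvarieties are the nonempty $Y_\gamma$, and that these have codimension $c(\gamma)$.

**Theorem 1.** *Let $p>n$, and let $Y=Y_\gamma$ be any compatibly split subvariety of $\mathrm{Hilb}^n$.*

1. *If $I\in Y$ has type $\delta$, and $v$ is a shortest permutation of type $\delta$, then*
$$\operatorname{depth}\mathcal O_{Y,I}=2n-\ell(v)+\operatorname{depth}k[\Delta(v,\gamma)].$$
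*In particular, $Y$ is Cohen–Macaulay at $I$ if and only if $\Delta(v,\gamma)$ is Cohen–Macaulay over $k$.*
2. *The normalization of $Y$ is $F$-rational, and hence Cohen–Macaulay.*

**Theorem 2.**

1. *For $p>n$, every compatibly split subvariety of $U_{\langle x,y^n\rangle}$ is Cohen–Macaulay.*
2. *For $p\ge5$, all compatibly split subvarieties of $\mathrm{Hilb}^n$ are Cohen–Macaulay if and only if $n\le4$.*

We do not treat Theorem 1 for $p\le n$.

Several ideas come from earlier work. Over $\mathbb C$, the module $I/xyI$ governs the symplectic leaves of the Hilbert scheme; see Matviichuk, Pym and Schedler [MPS] and the work of Rains cited there. We encode it by a zip datum in the sense of Pink, Wedhorn and Ziegler [PWZ], whose strata generalize Lusztig's stable pieces [L]. He and Thomsen [HT] split the closures of such pieces and showed that they need not be normal. Our splitting in Subsection 2.2 is of the same kind as theirs. The passage to simplicial complexes follows Knutson [K] and [R].

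Section 1 contains background material, and Section 2 contains the proofs of the theorems.

## 1. Background

### 1.1 Frobenius splitting

Our main references here are [BK] and [K]. A **near-splitting** of $X$ is an $\mathcal O_X$-linear map $\phi:F_*\mathcal O_X\to\mathcal O_X$. On a smooth variety it is a section of $\omega_X^{1-p}$, and its compatible subvarieties depend only on the divisor of that section. We may therefore speak of compatibility with any effective divisor. On affine space, near-splittings have the form $\mathrm{Tr}(h\,\cdot)$, where $\mathrm{Tr}$ is the trace of Frobenius.

If $\phi$ is surjective, then compatible ideals are radical, and are closed under sums, intersections and passage to minimal primes. The coefficients of $\operatorname{div}\phi$ are then at most $p-1$, with equality exactly along compatible divisors.

**Lemma 1.1.** *Let $\mu:X'\to X$ be a smooth morphism of smooth varieties, and let $\phi$ be a surjective near-splitting of $X$. The subvarieties compatible with $\mu^*\operatorname{div}\phi$ are the components of the preimages of those compatible with $\phi$.*

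*Proof.* For étale $\mu$ this follows from $F_*\mathcal O_{X'}=\mu^*F_*\mathcal O_X$. So we may take $X=\operatorname{Spec}A$ and $X'=\operatorname{Spec}A[t]$, with near-splitting $\Phi=\phi\otimes\mathrm{Tr}$. Compatible ideals of $A$ extend to compatible ideals.

Conversely, let $g=\sum a_it^i$ lie in a compatible ideal. For $q=p^e>\deg g$ and $b\in A$, that ideal contains $\Phi^e(bt^{q-1-i}g)=\phi^e(ba_i)$. Taking $b=b_0a_i^{q-1}$ with $\phi^e(b_0)=1$ shows that it contains $a_i$. Thus it is extended from a compatible ideal of $A$. ∎

**Lemma 1.2.** *Let $S$ be a polynomial ring with a term order. Let $h\in S$ be homogeneous, with initial monomial the $(p-1)$st power of a squarefree monomial. Then $\phi=\mathrm{Tr}(h\,\cdot)$ is surjective, and homogeneous compatible ideals have squarefree initial ideals.*

*Let $J$ and $\mathfrak p$ be such ideals, with $\mathfrak p$ prime, and let $\mathfrak q$ be a minimal prime of $\operatorname{init}\mathfrak p$. Then $J\subseteq\mathfrak p$ if and only if $\operatorname{init}J\subseteq\mathfrak q$, and in that case*
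$$\operatorname{pd}(S/J)_{\mathfrak p}=\operatorname{pd}(S/\operatorname{init}J)_{\mathfrak q}.$$

*Proof.* We begin as in [K]. Let $b$ be the product of the variables missing from $\operatorname{init}h$. If $g$ has initial monomial $a^p$, then $\phi(b^{p-1}g)$ has initial monomial $a$. This proves the first two assertions.

The ideals $\operatorname{init}(J\cap\mathfrak p)$ and $\operatorname{init}J\cap\operatorname{init}\mathfrak p$ are radical with the same zero set, so they agree. Comparing Hilbert series gives $\operatorname{init}(J+\mathfrak p)=\operatorname{init}J+\operatorname{init}\mathfrak p$. If $\operatorname{init}J\subseteq\mathfrak q$, then $\operatorname{ht}(J+\mathfrak p)\le\operatorname{ht}\mathfrak q=\operatorname{ht}\mathfrak p$, so $J\subseteq\mathfrak p$. The converse is clear.

Multiplication by $\phi(a)$ on $S/J$ factors through multiplication by $F_*a$ on $F_*(S/J)$. So the annihilators of the local cohomology modules of $S/J$ at the origin are compatible. By local duality, so are the ideals $J_i=\operatorname{Ann}\operatorname{Ext}^i_S(S/J,S)$.

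Conca and Varbaro [CV, §2] proved that, in a Gröbner degeneration with squarefree special fiber, these Ext modules form flat families. Hence $\operatorname{Ext}^i_S(S/\operatorname{init}J,S)$ has support $V(\operatorname{init}J_i)$. Now apply the containment criterion to each $J_i$. ∎

We use the following results on $F$-singularities.

- A Cohen–Macaulay domain is $F$-rational exactly when its canonical module has no proper nonzero submodule stable under the trace of Frobenius [S].
- $F$-rationality ascends along smooth maps [V]. By its definition in terms of parameter ideals, it descends along smooth surjections and along split finite extensions of domains.
- For Gorenstein rings, $F$-rationality is equivalent to strong $F$-regularity. In the local or graded case it lifts from the quotient by a regular sequence [HH].
- The variety of nilpotent $r\times r$ matrices is strongly $F$-regular [JPS]. This also follows from [C], since it is open in an affine Schubert variety.

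### 1.2 Matrix Schubert varieties

Our references are [BK, Chapters 2 and 3] and [KM1]. Let $\mathsf M$ be the space of $N\times N$ matrices, let $G=GL_N$, and let $B,B^-$ be the upper and lower triangular subgroups. The matrix of $u\in S_N$ has ones in the places $(u(j),j)$. Put $\Omega_u=\overline{B^-uB}\subseteq\mathsf M$. Let $f_i$ be the northwest $i\times i$ minor, and let $f=f_1\cdots f_{N-1}$.

The variety $\Omega_u$ is normal and Cohen–Macaulay, of codimension $\ell(u)$, and it is compatible with $\mathrm{Tr}(f^{p-1}\cdot)$. Over $G$, the induced near-splitting has divisor $(p-1)\partial\Omega_u$, and Ramanathan's formula gives a $(B^-\times B)$-equivariant isomorphism
$$\omega_{\Omega_u}\cong\mathcal I_{\partial\Omega_u}\otimes\omega_G(\operatorname{div}f).\tag{1}$$

For an antidiagonal term order, $\operatorname{init}\Omega_u$ is the union of the coordinate subspaces whose sets of vanishing coordinates are the reduced pipe dreams of $u$ [KM1, Theorem B, transposed]. One of these pipe dreams has reading word $Q(u)$.

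For $Z=\overline{B^-zB^-}/B^-$, write
$$Z\tilde\times\Omega_u=\{(lB^-,g)\in Z\times\mathsf M: l^{-1}g\in\Omega_u\},$$
and let $q$ be its projection to $\mathsf M$. The map $q$ is generically finite exactly when $\ell(zu)=\ell(u)-\ell(z)$, and its image is then $\Omega_{zu}$.

**Lemma 1.3.** *The complex $Rq_*\mathcal O$ is the structure sheaf of the image. The complex $Rq_*\mathcal I_{\partial Z\tilde\times\Omega_u}$ is either zero or a Cohen–Macaulay sheaf of dimension $\dim Z+\dim\Omega_u$.*

*Proof.* Pull back along the smooth surjection $GL_{2N}\to\mathsf M$ that takes the northwest corner. This reduces us to Schubert varieties $Z,\Omega$ in a flag variety.

For reduced unions $Z',\Omega'$ of Schubert varieties, one of which is irreducible, $Rq_*\mathcal O_{Z'\tilde\times\Omega'}$ is the structure sheaf of the image. Indeed, a Bott–Samelson resolution of the irreducible factor reduces this to the same statement for the projection of a union of Schubert varieties along a minimal parabolic; see [BK, §3.3] and [vdK, Chapter 2].

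Consequently the ideals of $\partial Z\tilde\times\Omega$ and $Z\tilde\times\partial\Omega$ have no higher direct images. Both ideals are maximal Cohen–Macaulay. By Ramanathan's formula they are dual to each other, up to a line bundle pulled back by $q$. Grothendieck duality shows that the dual of the first direct image is concentrated in degree $-\dim Z-\dim\Omega$, as required. ∎

Transposing gives the same lemma for multiplication on the right.

### 1.3 Zips and their types

The material here is a case of [L] and [PWZ]. We include proofs in the form we need.

A **zip** is an $N$-dimensional space $V$ with two flags $K\subset H$ and $K'\subset H'$, each of dimensions $(m,2m)$, and isomorphisms
$$x:H/K\to K',\qquad y:H'/K'\to K.$$
A **frame** is a pair of bases $(b_i),(c_i)$ such that
$$K=\langle b_1,\dots,b_m\rangle,\quad H=\langle b_1,\dots,b_{2m}\rangle,\quad K'=\langle c_{m+2},\dots,c_N\rangle,\quad H'=\langle c_2,\dots,c_N\rangle,$$
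with $yc_{i+1}=b_i$ for $i\le m$ and $xb_i=c_{i+1}$ for $m<i\le2m$.

A framed zip is determined by the matrix $g\in G$ with $b_j=\sum_i g_{ij}c_i$. Changes of frame form a connected group $E$, acting linearly on $\mathsf M$. Its orbits in $G$ are the isomorphism classes of zips.

Let $L=GL_m\times GL_m$, with triangular subgroups $B_L,B_L^-$, Weyl group $W_L$ and longest element $\nu$. For $l\in L$, put $l_+=\operatorname{diag}(l,1)$ and $l_-=\operatorname{diag}(1,l)$. Then $L\subset E$ acts by $g\mapsto l_-gl_+^{-1}$. Two permutations have the same type exactly when they lie in one $W_L$-orbit.

Using $x$ and $y$, any flag $F$ refining $K\subset H$ gives a flag $F'$ refining $K'\subset H'$. Complete flags $F$ are parametrized by $\mathcal B=L/B_L$. We say that $F$ has **position** $w$ if
$$\dim F_i\cap F'_j=\#\{a\le i:w(a)\le j\}.$$
The pairs $(g,F)$ of position $w$ form a dense open subset $X_w^\circ$ of
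$$X_w=\{(g,lB_L)\in\mathsf M\times\mathcal B:(l\nu)_-^{-1}gl_+\in\Omega_{w_0w}\}.$$
Let $\pi$ denote projection to $\mathsf M$. Let $W^\circ$ be the set of permutations that increase on each color block.

**Lemma 1.4.**

1. *Sending $w$ to the type $\gamma$ of $\nu_-w_0w$ is a bijection from $W^\circ$ to the primitive types.*
2. *The sets $G_\gamma=\pi(X_w^\circ)$ partition $G$ into smooth, irreducible, locally closed, $E$-stable subsets. Each $G_\gamma$ contains the monomial matrices of type $\gamma$.*
3. *Let $r_\beta$ be the multiplicity of the loop $\beta$ in $\gamma$. Locally on $G_\gamma$ there is a smooth map to $\prod_\beta GL_{r_\beta}$, well defined and $E$-invariant up to conjugacy. The map $X_w^\circ\to G_\gamma$ is the pullback of the Grothendieck–Springer map, which parametrizes invariant complete flags.*

*Proof.* For $u=\nu_-w_0w$ we have $\hat u=\tau w$, where $\tau$ exchanges the two color blocks and preserves the order in each. Call the sequence of colors of $i,\hat u(i),\hat u^2(i),\dots$ the itinerary of $i$.

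If $w\in W^\circ$, each block is sorted lexicographically by itinerary, with $x<y<*$. The positions with a given itinerary therefore form an interval, and $\hat u$ permutes these intervals by increasing maps. So the loops are primitive. Conversely, sorting the letters of a primitive type in this way recovers a unique $w$. This proves part 1, which is the bijection of Gessel and Reutenauer [GR].

Given a zip, let $F^0$ be the flag $0\subset K\subset H\subset V$. Let $F^{j+1}$ consist of $V$ and the spaces $U\cap K$ and $(U\cap H)+K$, for $U$ in $(F^j)'$. Each flag refines its predecessor, so they stabilize at some $\bar F$.

The graded pieces of $\bar F$ arise by cutting those of $\bar F'$ by $K\subset H$. Both flags have equally many pieces, so no piece is properly cut. Thus the pieces of $\bar F$ and $\bar F'$ are matched isomorphically, preserving the order within $K$ and within $H/K$. Composing with $x^{-1}$ or $y$, and passing from $V/H'$ to $V/H$, permutes the pieces of $\bar F$. The cycle through $V/H$ consists of lines. Going around any other cycle gives an automorphism, its holonomy. A choice of invariant complete flags for the holonomies gives a complete flag with position in $W^\circ$. So the $G_\gamma$ cover $G$.

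Conversely, suppose $F$ has position $w\in W^\circ$. Then $F'_j\cap K$ and $(F'_j\cap H)+K$ are members of $F$. By induction, $\bar F$ is the subflag of $F$ given by the intervals above. Since $w$ increases on each interval, $F$ comes from invariant flags. Hence the zip determines $w$, and there is one holonomy, of size $r_\beta$, for each $\beta$.

Finally, consider the pairs consisting of $g$ and a partial flag with the dimensions and position of $\bar F$. They form a bundle over a partial flag variety of $L$, whose fiber is a double coset of parabolic subgroups. That double coset maps smoothly onto the product of the spaces of isomorphisms between matched pieces. So the bundle is smooth and irreducible, and its holonomy map is smooth. The construction of $\bar F$ uses only sums and intersections of constant rank. It therefore works in families, and identifies this bundle with the locally closed subvariety $G_\gamma$. ∎

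Let $\mathbf Y_\gamma=\pi(X_w)$, the closure of $G_\gamma$ in $\mathsf M$. It is a cone. By part 3, the map $X_w\to\mathbf Y_\gamma$ is generically étale of degree $\prod r_\beta!$. Since $X_w^\circ\to G_\gamma$ is proper, $X_w^\circ$ is the full preimage of $G_\gamma$ in $X_w$.

## 2. Singularities of the compatibly split subvarieties

In Subsections 2.1–2.3, $p$ is any odd prime.

### 2.1 A local model

In this subsection we attach a zip to each ideal. Let $R=k[x,y]$, filtered by degree, and let $\bar R=R/(xy)$. For $I\in\mathrm{Hilb}^n$, put $\bar I=I/xyI$, and let $\iota:\bar I\to\bar R$ be the natural map. Since $I+R_{\le m-2}=R$, the space
$$V=I_{\le m}/xyI_{\le m-2}=\iota^{-1}(\bar R_{\le m})$$
has dimension $N$, and $\bar I/V\cong\bar R/\bar R_{\le m}$.

Let $H$ and $H'$ be the hyperplanes on which the coefficients of $x^m$ and of $y^m$, respectively, vanish. Let $K$ and $K'$ be the images of $yI_{\le m-1}$ and $xI_{\le m-1}$. They have dimension $m$, and they are the kernels of $x$ and $y$ on $V$. Multiplication by $x$ and $y$ makes $V$ a zip.

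This works in families. Frames therefore form an $E$-torsor $\mathcal H\to\mathrm{Hilb}^n$, with an equivariant map $\mu:\mathcal H\to G$. We say that $I$ has **type** $\gamma$ if its frames map to $G_\gamma$.

**Example 2.1.**

1. The zip depends only on $(\bar I,\iota)$. Adding points off the axes does not change it.
2. For a monomial ideal, the monomials on the staircase path from $x^m$ to $y^m$ form a basis of $V$. There are no loops. The string is $*$ followed by the steps of the path, with $x$ for a step left and $y$ for a step up.
3. Suppose $\bar I$ is a direct sum of $\bar R$ and modules $\bar R/(x-c,y)$, $\bar R/(x,y-c)$, $\bar R/(x-cy)$, with $c\ne0$. These contribute loops $[x]$, $[y]$, $[xy]$, and the string has the form $*x^iy^j$. This applies to every reduced subscheme avoiding the origin.

**Proposition 2.2.** *The map $\mu$ is smooth. Each nonempty $Y_\gamma$ is irreducible, and its preimage in $\mathcal H$ is $\mu^{-1}(\mathbf Y_\gamma)$.*

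*Proof.* Given a framed zip over a $k$-algebra $A$, form
$$\mathcal M(V)=V\oplus\bigoplus_{i\ge1}A\,x^ib_N\oplus\bigoplus_{i\ge1}A\,y^ic_1.$$
Let $x$ act on $H$, and $y$ on $H'$, through the zip. Elsewhere let them act as the notation indicates, with $xy=0$. This is an $A$-flat $(\bar R\otimes A)$-module. For the zip of $I$ it is $\bar I$.

To prove smoothness, let $V_A$ be a deformation of the zip of $I$ over $A=k[\epsilon]/(\epsilon^2)$. A Hilbert–Burch resolution of $I$ reduces to a resolution
$$0\to\bar R^d\to\bar R^{d+1}\to\bar I\to0.\tag{2}$$
By flatness, $\mathcal M(V_A)$ is presented by a deformation of this matrix. Lift it to a deformation of the Hilbert–Burch matrix over $R\otimes A$. The maximal minors define a flat deformation $I_A$ of $I$, with $\bar I_A\cong\mathcal M(V_A)$.

Let $\iota_x:\mathcal M(V_A)\to A[x]$ be the restriction of $\iota$ to the $x$-axis. Modulo $\epsilon$, the polynomial $\iota_x(b_N)$ has degree $m$. By division with remainder, we can multiply our isomorphism by a unit $1+\epsilon xq(x)$ so that $\deg\iota_x(b_N)\le m$. Since $xH_A\subseteq H_A+Ab_N$, it follows that $\iota_x$ has degree less than $m$ on $H_A$.

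Make the same adjustment on the $y$-axis; neither adjustment affects the other axis. Now $V_A,H_A,H'_A$ lie in the corresponding spaces for $I_A$, and equal them by Nakayama's lemma. Thus $V_A$ is the zip of $I_A$. So $d\mu$ is surjective and $\mu$ is smooth. In particular, $\mu^{-1}$ commutes with closure.

Next we show that the ideals with a given zip form a connected set. Let $I_0,I_1$ be two of them, so that $\bar I_0\cong\bar I_1$. Fix a presentation (2). After adding generators that map to zero, we can lift the generators to generators of each $I_j$. The relations lift too, because $xy$ is a nonzerodivisor on $I_j$. We obtain polynomial matrices $M_0\equiv M_1\pmod{xy}$ such that the maximal minors of $M_j$ generate $I_j$ near the axes.

Let $\mathcal Z\subset\mathbb A^1\times\mathbb A^2$ be cut out by the maximal minors of $(1-t)M_0+tM_1$. All its fibers meet the axes in the same finite set $\Sigma$. Near $\{0,1\}\times\Sigma$ it is a Cohen–Macaulay curve, flat over $\mathbb A^1$. For general $t$, let $Z_t$ be the part of the fiber supported on $\Sigma$.

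The subschemes $Z_t\sqcup Z'$ of length $n$, with $Z'$ off the axes, form an irreducible family. They all have the given zip, since the matrix modulo $xy$ determines $(\bar I,\iota)$ up to a scalar. Near $t=j$, the family $\mathcal Z$ deforms the part of $I_j$ on the axes into $Z_t$ together with points off the axes. So the irreducible family is nonempty and contains $I_0,I_1$ in its closure. This proves connectedness.

Since $\mu$ is open and $G_\gamma$ is irreducible, the locus of ideals of type $\gamma$ is connected. It is also smooth, so it is irreducible. ∎

### 2.2 The induced splitting

In this subsection we carry the splitting over to $\mathsf M$. Give the entries of row $i$ weight $N+1-i$, and refine this weighting by an antidiagonal term order. The weighting corresponds to taking $\lim_{t\to0}\theta(t)\cdot$, where $\theta(t)=\operatorname{diag}(t^N,\dots,t)$.

Define
$$\sigma(g,l)=f\big((l\nu)_-^{-1}gl_+\big).$$
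Multiplying $l$ on the right by an element of $B_L$ with diagonal $(t_j)$ multiplies $\sigma$ by $\prod t_j^{1+\nu(j)-j}$. Up to the determinant, this character is the sum of the positive roots of $L$. So $\sigma$ is an anticanonical section of $\mathsf M\times\mathcal B$. Let $\tilde\phi$ be the near-splitting given by $\sigma^{p-1}$.

Locally on $\mathcal B$, a change of the variable $g$ turns $\sigma$ into $f$ and $X_w$ into a product with $\Omega_{w_0w}$. Hence every $X_w$ is compatible with $\tilde\phi$. Over $G$, Subsection 1.2 and formula (1) give
$$\operatorname{div}(\tilde\phi|_{X_w})=(p-1)\partial X_w,\qquad\omega_{X_w}\cong\mathcal I_{\partial X_w},\tag{3}$$
where $\partial X_w=X_w\setminus X_w^\circ$.

Pushing $\tilde\phi$ forward gives a near-splitting $\phi=\mathrm{Tr}(h\,\cdot)$ of $\mathsf M$, compatible with every $\mathbf Y_\gamma$. Here $h(g)=\int\sigma(g,\cdot)^{p-1}$, where $\int$ is the invariant linear form on $H^0(\mathcal B,\omega^{1-p})$ that detects splittings. The polynomial $h$ is homogeneous. It is semi-invariant under $E$, because $E$ preserves $\operatorname{div}\sigma$.

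**Proposition 2.3.** *The highest weight part of $h$ is a nonzero multiple of $f^{p-1}$, so Lemma 1.2 applies to $\phi$. Moreover, $\mu^*\operatorname{div}h$ is the pullback of $(p-1)D$. In particular, every $Y_\gamma$ is compatibly split.*

*Proof.* By the Cauchy–Binet formula, the highest weight part of $\sigma$ is $f((l\nu)_-^{-1})f(gl_+)$. The corresponding part of $h$ is
$$h_0(g)=\int f((l\nu)_-^{-1})^{p-1}f(gl_+)^{p-1}.$$
Under left multiplication by $B^-$ it transforms as $f^{p-1}$ does. It is also invariant under right multiplication by unipotent upper triangular matrices. For those in $L_+$ this follows from the invariance of $\int$, and those with identity diagonal blocks preserve the integrand. Thus $h_0=h_0(1)f^{p-1}$.

At $g=1$ the integrand vanishes to order $p-1$ along the Schubert and opposite Schubert divisors of $\mathcal B$. It is therefore a nonzero multiple of the standard splitting [BK, §2.3], so $h_0(1)\ne0$. Also, $\operatorname{init}f$ is squarefree.

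The complement of $D$ maps to a single $E$-orbit, which is open because $\mu$ is smooth. So $\mu^*\operatorname{div}h$ is supported over $D$. A general point of a component of $D$ has a loop $[x]$ or $[y]$, so it maps to some $\mathbf Y_\gamma\ne\mathsf M$. By Lemma 1.1, the preimage of that component is compatible with $\mu^*\operatorname{div}h$. Its coefficient is therefore $p-1$. The last assertion follows from Lemma 1.1. ∎

### 2.3 A Gröbner degeneration of the strata

We now degenerate $X_w$ by degenerating the diagonal of $\mathcal B$.

**Proposition 2.4.** *Let $w\in W^\circ$ correspond to $\gamma$.*

1. *The complex $R\pi_*\mathcal O_{X_w}$ is a Cohen–Macaulay sheaf.*
2. *The scheme $\operatorname{init}\mathbf Y_\gamma$ is the reduced union of the $\operatorname{init}\Omega_u$, over the shortest permutations $u$ of type $\gamma$. In particular, $\operatorname{codim}\mathbf Y_\gamma=c(\gamma)$. Every permutation of type $\gamma$ lies above a shortest one in Bruhat order.*

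*Proof.* Let $\theta$ act on $L$ through its last $2m$ entries. Let
$$\mathcal D\subset\mathbb A^1\times L/B_L^-\times L/B_L$$
be the closure of the set of triples $(t,\theta(t)l\nu B_L^-,lB_L)$ with $t\ne0$. By [BL], its fiber over $0$ is the reduced union
$$\bigcup_{z\in W_L}Z_z^-\times Z_{z\nu},\qquad Z_z^-=\overline{B_L^-zB_L^-}/B_L^-,\quad Z_z=\overline{B_LzB_L}/B_L.$$
Order the components by increasing $\ell(z)$. Each meets the union of its predecessors in the reduced scheme $\partial Z_z^-\times Z_{z\nu}$. So the structure sheaf of the fiber has a filtration with quotients $\mathcal I_{\partial Z_z^-}\boxtimes\mathcal O_{Z_{z\nu}}$.

Put $a=w_0w$. Let $\mathcal X\subset\mathcal D\times\mathsf M$ consist of the points $(t,l'B_L^-,lB_L,g)$ with $(l'_-)^{-1}gl_+\in\Omega_a$. It is a locally trivial bundle over $\mathcal D$, and its fiber over $t=1$ is $X_w$. The filtration above pulls back to $\mathcal O_{\mathcal X_0}$.

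Push each quotient forward to $\mathsf M$ in two steps. Since $a$ decreases on both color blocks, the permutation $b=a(z\nu)_+^{-1}$ has length $\ell(a)-\ell(z\nu)$. By Lemma 1.3, pushing along the right factor gives $\mathcal O_{\Omega_b}$. Pushing along the left factor then gives either zero or a Cohen–Macaulay sheaf of dimension $\dim X_w$. In the second case its support is $\Omega_u$, where
$$u=z_-b=(z\nu)_-\,(\nu_-w_0w)\,(z\nu)_+^{-1}$$
has type $\gamma$. Thus the derived direct image of $\mathcal O_{\mathcal X_0}$ is a Cohen–Macaulay sheaf of dimension $\dim X_w$.

Let $\mathcal K$ be the derived direct image of $\mathcal O_{\mathcal X}$ on $\mathbb A^1\times\mathsf M$. Its derived restriction to $t=0$ is the sheaf just computed. By Nakayama's lemma, $\mathcal K$ is a Cohen–Macaulay sheaf near $t=0$. The locus where this fails is closed, and it is stable under dilations of $\mathsf M$ and under $(t,g)\mapsto(st,\theta(s)g)$. If nonempty, it would contain $(0,0)$. So it is empty, which proves part 1.

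We have also shown that $\lim\theta(t)\mathbf Y_\gamma$ is set-theoretically a union of varieties $\Omega_u$ of dimension $\dim\mathbf Y_\gamma$, each with $u$ of type $\gamma$. Conversely, take any $u$ of type $\gamma$. Every monomial matrix $\theta(t)^{-1}u$ lies in $\mathbf Y_\gamma$. So $u$, and hence $\Omega_u$, lies in the limit. Degenerating further by the antidiagonal order gives part 2 as sets, and Lemma 1.2 gives reducedness. ∎

In particular, the facets of $\Delta(v,\gamma)$ are the complements of the reduced subwords for the shortest permutations of type $\gamma$. So $\Delta(v,\gamma)$ is a pure union of subword complexes in the sense of [KM2].

**Corollary 2.5.** *Let $v$ be a shortest permutation of primitive type $\delta$. Then $\mathbf Y_\delta\subseteq\mathbf Y_\gamma$ if and only if $\Delta(v,\gamma)$ is not void. In that case, the projective dimension of $\mathcal O_{\mathbf Y_\gamma}$ at the generic point of $\mathbf Y_\delta$ is $\ell(v)-\operatorname{depth}k[\Delta(v,\gamma)]$.*

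*Proof.* The pipe dream with word $Q(v)$ gives a component of $\operatorname{init}\mathbf Y_\delta$. The link of the corresponding face in the complex of $\operatorname{init}\mathbf Y_\gamma$ is $\Delta(v,\gamma)$. Apply Lemma 1.2. ∎

### 2.4 Depth and normalization

Throughout this subsection, assume $p>n$. One more lemma is needed for Theorem 1.

**Lemma 2.6.** *Suppose $Y_\gamma\ne\emptyset$, and let $w$ correspond to $\gamma$. Work over $G$, and put $A=\Gamma(X_w,\mathcal O)$.*

1. *The degree $\prod r_\beta!$ is prime to $p$.*
2. *Every nonzero $\tilde\phi$-compatible ideal of $A$ is the unit ideal over $G_\gamma$.*
3. *No proper $\phi$-compatible subvariety of $\mathbf Y_\gamma$ meets $G_\gamma$.*

*Proof.* A transposition changes the number of cycles by one, so $c(\gamma)\ge\sum r_\beta$. The characteristic polynomials of the holonomies give a flat map from the ideals of type $\gamma$ to an affine space of dimension $\sum r_\beta$. Hence $2n-c(\gamma)\ge\sum r_\beta$. Adding these inequalities gives $\sum r_\beta\le n<p$.

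For part 2, consider
$$C_r=\Big\{(g,\xi)\in\mathfrak{gl}_r\times\mathbb A^r:\det(z-g)=\prod_i(z-\xi_i)\Big\}.$$
This is a graded complete intersection, and the regular sequence $\xi_1,\dots,\xi_r$ cuts out the variety of nilpotent matrices. So $C_r$ is strongly $F$-regular. In particular it is normal, and so is the Stein factorization of the Grothendieck–Springer map. By Lemma 1.4, the part of $\operatorname{Spec}A$ over $G_\gamma$ is locally smooth over $\prod C_{r_\beta}$. It is therefore strongly $F$-regular.

By (3), $\tilde\phi$ has zero divisor there, so $\tilde\phi^e$ generates $\mathcal Hom(F^e_*\mathcal O,\mathcal O)$. Thus, for every nonzero local section $a$, there are locally $b$ and $e$ with $\tilde\phi^e(ab)=1$. This proves part 2.

Now let $a$ be a nonzero local function on $G_\gamma$. The field trace $\operatorname{tr}$ commutes with the near-splittings, by the proof of Speyer's lemma in [R, §1.2.4]. Hence
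$$\phi^e(a\operatorname{tr}b)=\operatorname{tr}1=\prod r_\beta!\ne0.$$
This proves part 3. ∎

*Proof of Theorem 1.* We first justify the indexing. By Lemma 1.1 and Proposition 2.3, a compatibly split $Y$ lifts to a component of $\mu^{-1}(Z)$ for some compatible subvariety $Z$. The generic point of $Z$ lies in some $G_\gamma$ with $Y_\gamma\ne\emptyset$. Lemma 2.6 gives $Z=\mathbf Y_\gamma$, and Proposition 2.2 gives $Y=Y_\gamma$.

The supports of the Ext modules of $\mathcal O_{\mathbf Y_\gamma}$ are compatible, as shown in Lemma 1.2. By Lemma 2.6(3), each either contains $G_\delta$ or misses it. So the projective dimension in Corollary 2.5 is constant along $G_\delta$. It is preserved by the smooth maps $\mathrm{Hilb}^n\leftarrow\mathcal H\to G$. The Auslander–Buchsbaum formula gives the stated depth. The Cohen–Macaulay criterion follows because $\dim k[\Delta(v,\gamma)]=\ell(v)-c(\gamma)$.

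The ring $A$ is normal, and is Cohen–Macaulay by Proposition 2.4. That proposition, duality and (3) give
$$\omega_A\cong\Gamma(X_w,\omega_{X_w})\cong\mathfrak a,$$
where $\mathfrak a\subseteq A$ is the ideal of the complement of the preimage of $G_\gamma$. Under this identification the trace of Frobenius agrees with $\tilde\phi$ up to a unit, since both have divisor $(p-1)\partial X_w$.

A nonzero stable submodule of $\omega_A$ is thus a compatible ideal contained in $\mathfrak a$. It is radical, because $\tilde\phi$ extends the surjective map $\phi$. By Lemma 2.6(2), it equals $\mathfrak a$. So $A$ is $F$-rational.

By Lemma 2.6(1), the field trace splits the inclusion into $A$ of the normalized coordinate ring of $\mathbf Y_\gamma\cap G$. That ring is therefore $F$-rational. Normalization commutes with smooth base change, so the normalization of $Y_\gamma$ is $F$-rational too. ∎

### 2.5 Some combinatorics and its consequences

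We now use the complexes to prove Theorem 2. We name a string by the monomial ideal whose staircase it follows, ignoring the lengths of its two tails, and we omit the string $*x^iy^j$. For example, $Y_{a[x]+b[y]}$ is the closure of the locus of reduced subschemes with $a$ points on the punctured $x$-axis and $b$ points on the punctured $y$-axis.

**Proposition 2.7.** *For $p>n$, every $Y_{a[x]+b[y]}\subseteq\mathrm{Hilb}^n$ is Cohen–Macaulay.*

*Proof.* A permutation of this type has $u(j)=j+1$ for $a+b$ values of $j$, and each corresponding $s_j$ occurs in its reduced words. So the shortest ones are the increasing products of $b$ reflections among $s_1,\dots,s_m$ and $a$ reflections among $s_{m+1},\dots,s_{2m}$.

Call a set $\Gamma$ of permutations of equal length *good* if, for every word, the union of the subword complexes of its elements is Cohen–Macaulay or void. Single permutations are good [KM2]. Let $C_b^l$ be the set of increasing products of $b$ reflections among $s_1,\dots,s_{l-1}$.

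We claim that $C_b^l\Gamma$ is good whenever $\Gamma\subset\langle s_l,s_{l+1},\dots\rangle$ and $s_j\cdots s_{l-1}\Gamma$ is good for $1\le j\le l$. The cases $l=1$ and $b=0$ are clear. Otherwise, induct on $l$, using
$$C_b^l\Gamma=C_b^{l-1}\Gamma\ \cup\ C_{b-1}^{l-1}(s_{l-1}\Gamma).$$
The second set is good by induction, as is $C_b^{l-1}$.

Divide the letters of the word into those at most $l-2$ and the rest. The complex of the first set is the join of the complexes of $C_b^{l-1}$ and $\Gamma$ on these two parts. Its intersection with the complex of the second set is the join of the complexes of $C_b^{l-1}$ and $s_{l-1}\Gamma$. Indeed, deleting the last letter from an element of $C_b^{l-1}$ leaves a product that commutes with $s_{l-1}\Gamma$.

So we are gluing two Cohen–Macaulay complexes of equal dimension along a Cohen–Macaulay subcomplex of codimension one. This proves the claim.

Reversing both the words and the Dynkin diagram gives the mirror claim, for multiplication on the right. Apply the mirror claim to each $\{s_j\cdots s_m\}$ with $1\le j\le m+1$, and then apply the claim with $l=m+1$. Theorem 1 finishes the proof. ∎

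*Proof of Theorem 2(1).* The patch consists of the ideals $\langle g_1(y),x-g_2(y)\rangle$, where $g_1$ is monic of degree $n$ and $\deg g_2<n$. Let $N_s^d$ be the intersection of $Y_{s[y]}\subseteq\mathrm{Hilb}^d$ with $U_{\langle x,y^d\rangle}$. In these coordinates, the subvarieties listed in [R, §2.3.3] are
$$\{(y^jg_1,\,y^jg_2)\}\qquad\text{and}\qquad\{(y^jg_1,\,y^{j-1}(cg_1+g_2)):c\in k\},$$
where $(g_1,g_2)$ runs over $N_s^{n-j}$, and $j\ge1$ in the second case. They are isomorphic to $N_s^{n-j}$ and $N_s^{n-j}\times\mathbb A^1$. By Proposition 2.7 they are Cohen–Macaulay.

Rajchgot's proof that they are compatibly split needs only $p>n$, and she proves that the list is complete for $p>n!$. A compatibly split subvariety meets the patch exactly when it contains $\langle x,y^n\rangle$. By Lemma 2.6 and Corollary 2.5, the number of these is the same for all $p>n$. So the list is complete for all $p>n$. ∎

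*Proof of Theorem 2(2).* Renumber the positions $m-2,\dots,m+3$ as $1,\dots,6$. The permutations below fix all other positions. Put $\mathfrak m=\langle x,y\rangle$.

**Suppose $n\ge5$.** Let $l_i=x-c_iy$, with $c_1,c_2$ distinct and nonzero. The ideal $\langle l_1l_2\rangle+\mathfrak m^3$ has colength $5$ and Hilbert–Burch matrix
$$\begin{pmatrix}l_1&0\\0&l_2\\xy&xy\end{pmatrix}.$$
By Example 2.1 it has type $\delta=2[xy]$, and this type occurs for every $n\ge5$. For large $p$, the closure of these ideals is a compatibly split plane in $\mathrm{Hilb}^5$ [R, §2.2.2]. Thus $c(\delta)=8$, a number that does not depend on $p$. So $v=156342$ is a shortest permutation of type $\delta$, and
$$Q(v)=(4,3,2,5,4,3,4,5).$$

Let $\gamma$ be the type of $\langle x^2,y^2\rangle$. The permutations of positions $2,\dots,6$ with type $\gamma$ are
$$163254,\quad145623,\quad153624,\quad146253.$$
The first two are not below $v$. The last two each have one reduced subword in $Q(v)$, in positions $123467$ and $234568$ respectively. Hence $\Delta(v,\gamma)$ consists of the two disjoint edges $\{5,8\}$ and $\{1,7\}$.

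By Propositions 2.2 and 2.3 and Corollary 2.5, which hold for all odd $p$, the subvariety $Y_\gamma$ is compatibly split and not Cohen–Macaulay. For $n=5$ it is the example of the introduction.

**Suppose $n\le4$.** By Theorem 1 and Example 2.1(1), it suffices to treat $n=4$. If the non-Cohen–Macaulay locus of $Y_\gamma$ is nonempty, it contains a monomial ideal, since it is closed and torus invariant. If it contains $\langle x^2,y^2\rangle$, then it contains the ideals $\langle x^2+cxy,y^2\rangle$, which have the same zip. It then contains their limit $\langle x^3,xy,y^2\rangle$.

By part 1 and the symmetry in $x,y$, only the point $\langle x^2,xy,y^3\rangle$ remains. This point is compatibly split for large $p$ [R, §2.2.2], so its type has least length $8$. We may take
$$v=526134,\qquad Q(v)=(4,3,2,1,2,5,4,3).$$
The permutations below $v$ have the form $s_4^as_3^b\,z\,s_5^cs_4^ds_3^e$, with $z\in S_3$ and exponents in $\{0,1\}$. Compute their types. Set aside the types $a[x]+b[y]$, which are covered by Proposition 2.7. Set aside also the types with a single shortest permutation below $v$, which give subword complexes.

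Eleven primitive types remain. The table lists the positions in $Q(v)$ of all their shortest subwords.

| Type | Complements of the facets |
|---|---|
| $\mathfrak m+[y]$ | 124, 148, 138, 158, 478, 378, 578 |
| $\mathfrak m+[x]+[y]$ | 1246, 1468, 1368, 1568 |
| $[xy]$ | 123, 125, 127, 278, 678 |
| $[xy]+[y]$ | 1245, 1247, 2478, 4678, 3678, 5678 |
| $\langle x,y^2\rangle$ | 1234, 1238, 1258, 2378, 2578 |
| $\langle x,y^2\rangle+[x]$ | 12346, 12368, 12568 |
| $\langle x,y^2\rangle+[y]$ | 12458, 24578 |
| $\langle x^2,y\rangle$ | 1267, 1678 |
| $\langle x^2,y\rangle+[y]$ | 12467, 14678, 13678, 15678 |
| $[xyy]$ | 12345, 12347, 23478, 23678, 25678 |
| $\langle x,y^3\rangle$ | 123458, 234578 |

In each row, whenever $P$ precedes $P'$, there is a set $P''$ preceding $P'$ such that $P''\setminus P'$ is a single element of $P$. So each row is a shelling order. All these complexes are therefore Cohen–Macaulay, and Theorem 1 completes the proof. ∎
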